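\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{cite}

\title{Optimal embeddings of finite-dimensional symmetric spaces into $\ell_q^N$: case $2<q<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\B}{\mathcal{B}}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Sta}{Proposition}
\renewcommand{\proofname}{\bf Proof}
\renewcommand{\thetrma}{\Alph{trma}}

\begin{document}

\maketitle

\begin{abstract}
The order of the least distortion of a linear embedding of $\ell_p^n$ into $\ell_q^N$ is found for $2<p<q<\infty$ and all $N\ge n$. The same is done for every $2$-convex $q$-concave symmetric space and for every intersection of balls $\cap_{\alpha\in A}\nu_\alpha B^n_{p_\alpha}$, $2\le p_\alpha\le q$. For an arbitrary symmetric space and $N\ge Cn\log n$ the distortion is found up to logarithmic factors.
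\end{abstract}

\section{Introduction}

This paper deals with the following question: how close can an $n$-dimensional subspace of $\ell_q^N$ be to $\ell_p^n$ or, more generally, to a given space with a symmetric basis? We consider $2<q<\infty$. For $2<p<q$ the answer was known when $N=n$ and when $N$ is so large that it imposes no restriction. We find the order for all $N$. In particular, we determine the dimension at which the best possible distortion is first attained.

All spaces are real. As usual, $\ell_p^n$ is $\R^n$ with the norm $\|\cdot\|_p$, $B_p^n$ is its unit ball, and $1/p+1/p'=1$. For $x\in\R^n$ and $B\subset\{1,\dots,n\}$, the restriction of $x$ to $B$ is denoted by $x_B$, and $x_1^*\ge\dots\ge x_n^*$ are the moduli of the coordinates of $x$ in nonincreasing order.

A space $X=(\R^n,\|\cdot\|_X)$ is called symmetric if its norm is invariant under permutations and changes of sign of the coordinates. Its fundamental function is $\lambda(k)=\|e_1+\dots+e_k\|_X$, $1\le k\le n$. Recall that $\lambda(k)$ is nondecreasing and $\lambda(k)/k$ is nonincreasing.

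\begin{Def}
Let $X$ be an $n$-dimensional normed space, $N\ge n$. The distortion $D(X,\ell_q^N)$ is the least $D$ for which there is a linear operator $T:X\to\ell_q^N$ with
\begin{align}
\label{dist}
D^{-1}\|x\|_X\le\|Tx\|_q\le\|x\|_X,\quad x\in X.
\end{align}
\end{Def}

The quantity $D(\ell_p^n,\ell_q^n)$ is the Banach--Mazur distance, whose order was found by Gurarii, Kadets and Matsaev \cite{gkm}. For $N\ge 2n$ and $q<\infty$, classical results give the order of $D(\ell_p^n,\ell_q^N)$ for all pairs outside the range $2<p<q$. If $p\le q\le 2$ or $2\le q\le p$, it is $n^{|1/p-1/q|}$, by type and cotype. If $q\le p\le 2$, the distortion is bounded \cite{kashin, flm, js82, js03}, and if $q\le 2\le p$, it has order $n^{1/2-1/p}$. If $p\le 2<q$, standard estimates for dense matrices give $\max\{n^{1/p-1/2},\,n^{1/2}N^{-1/q}\}$ (for $p=2$ see \cite{bdgjn, flm}).

Let $2<p<q<\infty$. For $N=n$ the distortion is $n^{1/p-1/q}$. With no restriction on $N$ it has order $n^{\frac{(q-p)(p-2)}{p^2(q-2)}}$; see \cite{gpp, fjs} and also \cite{ns}. The latter value is attained by passing through the Rosenthal space \cite{rosenthal}
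$$
X_{q,v}^n=\bigl(\R^n,\ \max\{\|x\|_q,\,v\|x\|_2\}\bigr),\quad 0\le v\le 1,
$$
with $v=n^{1/p-1/2}$. By the general theorem of Bourgain, Lindenstrauss and Milman \cite{blm}, a dimension of order $n^{q/2}\log n$ suffices for this.

The closest earlier result is due to Pellegrino and Teixeira \cite{pt}. Solving a problem of Johnson and Schechtman, they showed that the least $N$ for which $X^n_{q,v}$ embeds into $\ell_q^N$ with a fixed, sufficiently large distortion has order $\min\{n^{q/2},\,n+v^{2q}n^{q-1}\}$. This lowers the sufficient dimension for $\ell_p^n$ to $\min\{n^{q/2},\,n^{2q/p-1}\}$. We shall see that the true threshold is smaller by a power of $n$. We know of no earlier sharp estimate of $D(\ell_p^n,\ell_q^N)$ in intermediate dimensions.

From now on $q\in(2,\infty)$ is fixed and $r=q/2$. The relation $f\lesssim g$ (or $g\gtrsim f$) means that $f\le Cg$ with $C$ depending only on $q$, and $f\asymp g$ means that $f\lesssim g\lesssim f$. Logarithms are natural unless a base is shown.

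A symmetric norm is called $2$-convex if the function $u\mapsto\|u^{1/2}\|^2$ is convex on $\R_+^n$, and $q$-concave if the function $u\mapsto\|u^{1/q}\|^q$ is concave on $\R_+^n$; the powers are taken coordinatewise.

\begin{Def}
We write $X\in\mathcal K_q$ if the unit ball of $X$ is the intersection of the unit balls of some family of symmetric $2$-convex $q$-concave norms on $\R^n$.
\end{Def}

The class $\mathcal K_q$ contains the spaces $\ell_p^n$ with $2\le p\le q$, the spaces $X_{q,v}^n$, and every space with unit ball $\cap_{\alpha\in A}\nu_\alpha B_{p_\alpha}^n$, where $\nu_\alpha>0$ and $2\le p_\alpha\le q$.

Let $X\in\mathcal K_q$ be normalized by $\lambda(1)=1$, and let $N\ge n$. We put
\begin{gather}
\label{a_def}
a_*=\max\{a\in\{1,\dots,n\}:\ na^{q-1}\le N\lambda(a)^q\},\\
\label{k_def}
k_*=\Bigl\lceil\max\Bigl\{\frac{n}{a_*},\ \Bigl(\frac{n^{1/2}}{\lambda(n)}\Bigr)^{\frac{2q}{q-2}}\Bigr\}\Bigr\rceil .
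\end{gather}
Since $\lambda(n)\ge n^{1/q}$ (see \eqref{conseq} below), we have $1\le k_*\le n$.

\begin{Trm}
\label{main}
Let $2<q<\infty$, $X\in\mathcal K_q$, $\dim X=n$, $\lambda(1)=1$. Then, for all $N\ge n$,
$$
D(X,\ell_q^N)\asymp\lambda(k_*)\,k_*^{-1/q}.
$$
\end{Trm}

Substituting $\lambda(k)=k^{1/p}$, we get

\begin{Cor}
\label{cor_lp}
Let $2<q<\infty$, $2\le p\le q$, $N\ge n$. Then
$$
D(\ell_p^n,\ell_q^N)\asymp\Bigl(\max\Bigl\{n\Bigl(\frac nN\Bigr)^{\frac{p}{pq-p-q}},\ n^{\frac{q(p-2)}{p(q-2)}}\Bigr\}\Bigr)^{\frac1p-\frac1q}.
$$
\end{Cor}

For $2<p<q$ the right-hand side stops decreasing at $N=n^{\varkappa}$, where
$$
\varkappa=1+\frac{2(q-p)(pq-p-q)}{p^2(q-2)}<\min\Bigl\{\frac q2,\ \frac{2q}{p}-1\Bigr\}.
$$
For example, $D(\ell_3^n,\ell_4^N)\asymp\max\{n^{2/15}N^{-1/20},\,n^{1/18}\}$. Here the threshold is $n^{14/9}$, while the embedding through the Rosenthal space needs dimension of order $n^{5/3}$.

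Substituting $\lambda(k)=\max\{k^{1/q},\,vk^{1/2}\}$, we get

\begin{Cor}
\label{cor_ros}
Let $2<q<\infty$, $0\le v\le1$, $N\ge n$. Then
$$
D(X_{q,v}^n,\ell_q^N)\asymp\max\Bigl\{1,\ \min\Bigl\{\Bigl(\frac{v^{2q}n^{q-1}}{N}\Bigr)^{\frac1{2q}},\ \Bigl(\frac{n^{q/2}}{N}\Bigr)^{\frac1q}\Bigr\}\Bigr\}.
$$
\end{Cor}

The case of bounded distortion in Corollary \ref{cor_ros} is the order estimate from \cite{pt} quoted above; our proof does not use that estimate.

Now let $X$ be an arbitrary $n$-dimensional symmetric space. We put $L=\lfloor\log_2n\rfloor+1$,
\begin{gather}
\notag
\alpha(a)=\min_{a\le k\le n}\lambda(k)k^{-1/q},\qquad \beta=\min_{1\le k\le n}\lambda(k)k^{-1/2},\\
\label{wa_def}
w_a=\min\bigl\{\alpha(1)(a/n)^{1/2-1/q},\ \alpha(a)N^{1/q}n^{-1/2}a^{1/q-1/2}\bigr\},\\
\notag
w=\min\Bigl\{\beta,\ \max_{1\le a\le n}w_a\Bigr\},\qquad
\Phi(X,N)=\max_{1\le k\le n}\frac{\lambda(k)}{\max\{\alpha(1)k^{1/q},\,wk^{1/2}\}} .
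\end{gather}

\begin{Trm}
\label{general}
Let $2<q<\infty$, and let $X$ be an $n$-dimensional symmetric space. Then
\begin{align*}
D(X,\ell_q^N)&\gtrsim L^{-1}\Phi(X,N)&&\text{for }N\ge n,\\
D(X,\ell_q^N)&\lesssim L^{4}\Phi(X,N)&&\text{for }N\ge100nL.
\end{align*}
\end{Trm}

We do not determine the exact logarithmic factors in this generality.

Section 2 collects the known facts that we need and contains the lower estimate in Theorem \ref{main}. The main part of the work is the upper estimate in that theorem, which is proved in \S 3. Theorem \ref{general} is proved in \S 4.

\section{Auxiliary assertions and the lower estimate}

\begin{trma}
\label{ros} {\rm (see \cite{rosenthal}).} If $\xi_j$ are independent symmetric random variables, then
$$
\E\Bigl|\sum_j\xi_j\Bigr|^q\lesssim\sum_j\E|\xi_j|^q+\Bigl(\sum_j\E\xi_j^2\Bigr)^{q/2}.
$$
\end{trma}

\begin{trma}
\label{dvor} {\rm (see \cite{flm}).} For each $a\in\N$ there are $m\lesssim a^{q/2}$ and a linear operator $U:\R^a\to\R^m$ such that $\|x\|_2\le\|Ux\|_q\le2\|x\|_2$, $x\in\R^a$.
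\end{trma}

\begin{trma}
\label{gauss} {\rm (see \cite{ds, versh}).}
\begin{enumerate}
\item {\rm (Sudakov--Fernique.)} Let $(\xi_t)$, $(\eta_t)$ be centered Gaussian processes with continuous paths on a compact set, and let $\E(\xi_t-\xi_s)^2\le\E(\eta_t-\eta_s)^2$ for all $s$, $t$. Then $\E\sup_t\xi_t\le\E\sup_t\eta_t$.
\item Let $G$ be an $m\times a$ matrix with independent standard Gaussian entries, $m\ge a$, $t>0$. With probability at least $1-e^{-t^2/2}$ we have $\|Gx\|_2\ge(\sqrt m-\sqrt a-t)\|x\|_2$ for all $x\in\R^a$.
\item If $g_1,\dots,g_s$ are standard Gaussian vectors in $\R^m$, then $\E\max_i\|g_i\|_q\lesssim m^{1/q}+\sqrt{\log s}$.
\end{enumerate}
\end{trma}

\begin{trma}
\label{tails} {\rm (see \cite{hoeffding, versh, tropp}).}
\begin{enumerate}
\item Let $\xi$ be a sum of independent hypergeometric or Bernoulli variables, $\E\xi=\mu$. Then $\Prob(\xi\ge u)\le e^{-\mu}(e\mu/u)^u$ for $u\ge\mu$.
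\item Let $\xi$ be a sum of independent centered variables bounded by $1$ in modulus, $\E\xi^2=\sigma^2$. Then $\Prob(|\xi|\ge\sigma\sqrt{2t}+t)\le2e^{-t}$ for $t>0$.
\item Let $Y$ be a sum of independent positive semidefinite $n\times n$ matrices of norm at most $a$, and let $\E Y=b\cdot{\rm Id}$. With probability at least $1-ne^{-b/(8a)}$ all eigenvalues of $Y$ are at least $b/2$.
\end{enumerate}
\end{trma}

For $k\in\N$ we introduce two norms:
$$
\|x\|_{(k)}=\max\{\|x\|_q,\ k^{1/q-1/2}\|x\|_2\},\qquad
\|x\|_{[k]}=\max_{\pi}\Bigl(\sum_{B\in\pi}\|x_B\|_2^q\Bigr)^{1/q},
$$
where $\pi$ runs over the partitions of the set of coordinates into subsets of cardinality at most $k$. Neither norm changes when zero coordinates are appended to $x$.

\begin{Lem}
\label{two_sided}
Let $X\in\mathcal K_q$, $1\le k\le n$, $x\in\R^n$. Then
\begin{align}
\label{sandwich}
\lambda(k)k^{-1/2}\|x\|_{[k]}\le\|x\|_X\le2\lambda(k)k^{-1/q}\|x\|_{(k)}.
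\end{align}
\end{Lem}

\begin{proof}
Inequalities \eqref{sandwich} are preserved when we take the supremum of a family of norms. So we may assume that $X$ is $2$-convex and $q$-concave.

Let $y$ be supported in a set of cardinality $k$. We average $y^2$ and $|y|^q$ over the permutations of this set and obtain
\begin{align}
\label{sparse_vec}
\lambda(k)k^{-1/2}\|y\|_2\le\|y\|_X\le\lambda(k)k^{-1/q}\|y\|_q.
\end{align}
A concave positively homogeneous function is superadditive. Hence $\|x\|_X^q\ge\sum_{B\in\pi}\|x_B\|_X^q$ for any partition $\pi$, and the left inequality in \eqref{sandwich} follows.

Put $\tau=k^{-1/q}\|x\|_{(k)}$ and write $x=x'+x''$, where $x'$ consists of the $k$ coordinates of largest modulus. By \eqref{sparse_vec}, $\|x'\|_X\le\tau\lambda(k)$. Further, $\|x''\|_\infty\le\tau$ and $\|x''\|_2^2\le k\tau^2$. Therefore $(x''/\tau)^2$ is a convex combination of indicators of sets of cardinality at most $k$, and $2$-convexity gives $\|x''\|_X\le\tau\lambda(k)$.
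\end{proof}

Let $\lambda(1)=1$ and $\gamma(k)=k^{1/2}/\lambda(k)$. The left inequality in \eqref{sandwich} gives
\begin{align}
\label{conseq}
\|x\|_{[k]}\le\gamma(k)\|x\|_X,\quad \|x\|_q\le\|x\|_X,\quad\|x\|_2\le\gamma(n)\|x\|_X,\quad\gamma(k)\ge1.
\end{align}
In this notation the condition in \eqref{a_def} reads $na^{r-1}\gamma(a)^q\le N$.

The next lemma uses averaging combined with Theorem \ref{ros}, a device that goes back to \cite{jmst}.

\begin{Lem}
\label{average}
Let $X$ be a symmetric space, let $T$ satisfy \eqref{dist}, and let $t_1,\dots,t_N\in\R^n$ be the rows of $T$. Let $J\subset\{1,\dots,n\}$, $\#J\ge n/2$, $u_i=(t_i)_J$. Then, for $1\le k\le n$,
\begin{gather}
\label{rows}
\frac kn\sum_{i=1}^N\|t_i\|_q^q\le\lambda(k)^q,\qquad
\Bigl(\frac kn\Bigr)^{r}\sum_{i=1}^N\|t_i\|_2^q\le\lambda(k)^q,\\
\label{test}
\Bigl(\frac{\lambda(k)}{D}\Bigr)^q\lesssim\frac kn\sum_{i=1}^N\|u_i\|_q^q+\Bigl(\frac kn\Bigr)^{r}\sum_{i=1}^N\|u_i\|_2^q .
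\end{gather}
\end{Lem}

\begin{proof}
Let $x$ have independent random signs on a uniformly distributed $k$-element set, and zeros elsewhere. Then $\|Tx\|_q\le\lambda(k)$, while for $t\in\R^n$
$$
\E|\langle t,x\rangle|^q\ge\E\Bigl(\sum_jt_j^2x_j^2\Bigr)^{r}\ge\max\Bigl\{\frac kn\|t\|_q^q,\ \Bigl(\frac kn\Bigr)^r\|t\|_2^q\Bigr\}.
$$
This proves \eqref{rows}.

Now put $k'=\lceil k/2\rceil\le\#J$. Let $x_j=0$ for $j\notin J$, and let $x_j\in\{0,\pm1\}$, $j\in J$, be independent and symmetric with $\Prob(x_j\ne0)=k'/\#J\le2k/n$. By Theorem \ref{ros}, $\E\|Tx\|_q^q$ is at most a constant times the right-hand side of \eqref{test}. Let $\xi k'$ be the cardinality of the support of $x$. Then $\E\xi=1$, $\E\xi^2\le2$, and
$$
\E\|x\|_X\ge\lambda(k')\,\E\min\{1,\xi\}\ge\lambda(k')\,\E(\xi-\xi^2/4)\ge\lambda(k')/2\ge\lambda(k)/4 .
$$
Since $\|x\|_X\le D\|Tx\|_q$, we get \eqref{test}.
\end{proof}

{\bf The lower estimate in Theorem \ref{main}.} Let $T$ satisfy \eqref{dist}. From \eqref{rows} with $k=1$ and $k=n$ we have
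\begin{align}
\label{rows1}
\sum_i\|t_i\|_q^q\le n,\qquad\sum_i\|t_i\|_2^q\le n^r\gamma(n)^{-q}.
\end{align}
Let $t$ be a row of $T$ and $1\le a\le n$. The number $\langle t,t\rangle$ is a coordinate of $Tt$, so Lemma \ref{two_sided} gives
$$
\|t\|_2^2\le\|t\|_X\le2\lambda(a)\max\{a^{-1/q}\|t\|_q,\ a^{-1/2}\|t\|_2\}.
$$
Hence either $\|t\|_2\le a^{1/2-1/q}\|t\|_q$, or the maximum is equal to its second term and $\|t\|_2\le2/\gamma(a)$. Consequently,
$$
\sum_i\|t_i\|_2^q\le na^{r-1}+2^qN\gamma(a)^{-q}.
$$
If $a_*<n$, we take $a=a_*+1$; then $N\gamma(a)^{-q}<na^{r-1}$. If $a_*=n$, the first alternative with $a=n$ holds for all rows by H\"older's inequality. In both cases $\sum_i\|t_i\|_2^q\lesssim na_*^{r-1}=n^r(n/a_*)^{1-r}$. Together with \eqref{rows1} and \eqref{k_def}, this yields
$$
\sum_i\|t_i\|_2^q\lesssim n^rk_*^{1-r}.
$$
Now \eqref{test} with $J=\{1,\dots,n\}$ and $k=k_*$ gives $(\lambda(k_*)/D)^q\lesssim k_*$, as required.

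\section{Proof of the upper estimate in the case $X\in\mathcal K_q$}

The embedding is built from the following operator, which does not depend on the space $X$.

\begin{Sta}
\label{operator}
Let $a,d,h\in\N$, $n=ah$. There are $M\lesssim da^{r}h$ and a linear operator $S:\R^n\to\R^M$ such that
\begin{align}
\label{s_est}
h^{1/q-1/2}\|x\|_2\le\|Sx\|_q\lesssim\|x\|_{(h)}+d^{-1/q}\|x\|_{[a]},\quad x\in\R^n.
\end{align}
\end{Sta}

\subsection{A family of partitions}

In this subsection $a,d,h\in\N$, $n=ah$, and
$$
\Lambda=\frac{\log(en)}{\log(eh)}=1+\frac{\log a}{\log(eh)}.
$$
Consider $d$ partitions of $\{1,\dots,n\}$, each into $h$ sets of cardinality $a$. Let $\B$ be the family of all these $dh$ sets, counted with multiplicity. For $I\subset\{1,\dots,n\}$ and $J\subset\B$ we put $E(I,J)=\sum_{B\in J}\#(B\cap I)$. For $k,l\in\N$ let
$$
\omega(k,l)=\begin{cases}\min\{\log(e+la/k),\ \Lambda\},& l\le\sqrt h,\\ \log(e+la/k),& l>\sqrt h.\end{cases}
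$$
Then
\begin{align}
\label{omega}
1\le\omega(k,l)\le\min\{\log(e+la/k),\ 3\Lambda\log(el)\}.
\end{align}
Indeed, for $l>\sqrt h$ we have $\log(e+la/k)\le\log(el)+\log(en)$ and $\log(en)=\Lambda\log(eh)\le2\Lambda\log(el)$.

The following count of incidences is of the kind introduced by Kahn and Szemer\'edi \cite{fks}.

\begin{Lem}
\label{incidence}
The partitions can be chosen so that, for all nonempty $I$, $J$ with $\#I=k$, $\#J=l$,
\begin{align}
\label{inc_est}
E(I,J)\le8\Bigl(\frac{kl}h+l\log\Bigl(e+\frac{kd}l\Bigr)+k\,\omega(k,l)\Bigr).
\end{align}
\end{Lem}

\begin{proof}
We choose $d$ ordered partitions independently and uniformly, and regard $J$ as a fixed set of indices. Each partition contributes to $E(I,J)$ the cardinality of the intersection of $I$ with a uniformly distributed set of fixed size. So $E(I,J)$ is a sum of independent hypergeometric variables, and its mean is $\mu=kl/h$.

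Let $u$ be the right-hand side of \eqref{inc_est}, $\omega=\omega(k,l)$, $\omega_1=\log(e+kd/l)$, $\theta=e\mu/u$. Then $\theta\le1/e$, and $\Prob(E(I,J)\ge u)\le\theta^u$ by Theorem \ref{tails}. Since $u\ge l$, we have
$$
\binom{dh}{l}\theta^l\le\Bigl(\frac{e^2dk}{u}\Bigr)^l\le e^{3l\omega_1}.
$$
We claim that also $\binom nk\theta^{2k\omega}\le e^{3k\omega}$. If $\omega=\log(e+la/k)$, this follows from $\binom nk\theta^k\le(e^2al/u)^k$ and $u\ge k$. Otherwise $\omega=\Lambda$ and $l\le\sqrt h$. Then $\theta\le el/(8h)\le(eh)^{-1/2}$, so $\theta^{2k\omega}\le(en)^{-k}$, and the claim again holds.

Hence the probability that \eqref{inc_est} fails for some $I$, $J$ of the given cardinalities is at most
$$
\binom nk\binom{dh}l\theta^u\le e^{3l\omega_1+3k\omega}\,e^{-(u-l-2k\omega)}\le e^{-3(k+l)}.
$$
The sum of these bounds over $k,l\ge1$ is less than $1$.
\end{proof}

We fix such a family $\B$. For $z\in\R_+^n$ we define vectors $Pz$ and $Rz$, indexed by $\B$:
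$$
(Pz)_B=\sum_{j\in B}z_j,\qquad(Rz)_B=\max\{(Pz)_B-8\|z\|_1/h,\ 0\}.
$$

\begin{Lem}
\label{positive}
For all $z\in\R^n_+$,
\begin{align}
\label{r_est}
\|Rz\|_r\lesssim d^{1/r}\|z\|_r+\min\{a^{1/r'}\|z\|_r,\ \Lambda\|z\|_1\}.
\end{align}
\end{Lem}

\begin{proof}
For $u,v>0$ we have $\min\{v,\,u\log(e+v/u)\}\lesssim\sum_{j\ge0}\min\{u,2^{-j}v\}$. Besides \eqref{inc_est}, there are the trivial bounds $E(I,J)\le kd$ and $E(I,J)\le la$. Using them and \eqref{omega}, we get two estimates:
\begin{align}
\label{e1}
E(I,J)-\frac{8kl}h&\lesssim\sum_{j\ge0}\min\{l,2^{-j}dk\}+\sum_{j\ge0}\min\{k,2^{-j}al\},\\
\label{e2}
E(I,J)-\frac{8kl}h&\lesssim\sum_{j\ge0}\min\{l,2^{-j}dk\}+\Lambda k\log(el).
\end{align}

Let $y=(y_B)_{B\in\B}$ be nonnegative, $\|y\|_{r'}\le1$. For $s,t>0$ we put $I_s=\{j:z_j>s\}$, $J_t=\{B:y_B>t\}$, $k(s)=\#I_s$, $l(t)=\#J_t$. Then
\begin{align}
\label{layers}
\langle Pz,y\rangle-\frac{8\|z\|_1\|y\|_1}{h}=\int_0^\infty\!\!\int_0^\infty\Bigl(E(I_s,J_t)-\frac{8k(s)l(t)}h\Bigr)\,ds\,dt,
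\end{align}
and $\|Rz\|_r$ is the supremum of the left-hand side over all such $y$. The integrand vanishes when $k(s)l(t)=0$.

Regard the nonincreasing rearrangements $z^*$, $y^*$ as step functions on $(0,\infty)$. For $u,v>0$, Fubini's theorem and H\"older's inequality give
$$
\int_0^\infty\!\!\int_0^\infty\min\{uk(s),vl(t)\}\,ds\,dt=\int_0^\infty z^*(\xi/u)\,y^*(\xi/v)\,d\xi\le u^{1/r}v^{1/r'}\|z\|_r .
$$
So the two sums in \eqref{e1} contribute to \eqref{layers} at most
$$
\sum_{j\ge0}(2^{-j}d)^{1/r}\|z\|_r\lesssim d^{1/r}\|z\|_r\quad\text{and}\quad\sum_{j\ge0}(2^{-j}a)^{1/r'}\|z\|_r\lesssim a^{1/r'}\|z\|_r,
$$
respectively. Finally, $l(t)\le t^{-r'}$, and $l(t)=0$ for $t\ge1$. So the last term in \eqref{e2} contributes at most $\Lambda\|z\|_1\int_0^1\log(et^{-r'})\,dt=(1+r')\Lambda\|z\|_1$.
\end{proof}

Given $x\in\R^n$, we write $x=x'+x''$, where $x'$ consists of the $a$ coordinates of largest modulus. Then
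\begin{align}
\label{head_tail}
\|x'\|_2\le\|x\|_{[a]},\qquad a^{1/2-1/q}\|x''\|_q\le\|x\|_{[a]}.
\end{align}
To see the second inequality, split the coordinates, in order of decreasing modulus, into consecutive groups $I_1,\dots,I_h$ of size $a$, and note that $|x_j|\le a^{-1/2}\|x_{I_i}\|_2$ for $j\in I_{i+1}$.

We put
$$
\|x\|_{\B}=\Bigl(\sum_{B\in\B}\|x_B\|_2^q\Bigr)^{1/q}=\|P(x^2)\|_r^{1/2}.
$$

\begin{Lem}
\label{b_norm}
For all $x\in\R^n$,
\begin{align}
\label{b_est}
d^{1/q}h^{1/q-1/2}\|x\|_2\le\|x\|_{\B}\lesssim d^{1/q}\|x\|_{(h)}+\Lambda^{1/2}\|x\|_{[a]}.
\end{align}
\end{Lem}

\begin{proof}
The left inequality follows from $\sum_{B\in\B}\|x_B\|_2^2=d\|x\|_2^2$ and H\"older's inequality. Since $\|Pz\|_r\le\|Rz\|_r+8(dh)^{1/r}\|z\|_1/h$, Lemma \ref{positive} gives
$$
\|y\|_{\B}\lesssim d^{1/q}\|y\|_{(h)}+\min\{a^{1/2-1/q}\|y\|_q,\ \Lambda^{1/2}\|y\|_2\},\quad y\in\R^n .
$$
It remains to apply this to $y=x'$ and $y=x''$ and to use \eqref{head_tail}.
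\end{proof}

\subsection{Proof of Proposition \ref{operator}}

We put $\varepsilon=\frac{\min\{1/2,\,r-1\}}{2(r+1)}$. The number $a_0=a_0(q)$ is chosen in the third case below.

{\bf The case $d\ge h^{r-1}$.} Here $n^r\le da^rh$. We take $S=h^{1/q-1/2}U$, where $U$ is the operator on $\R^n$ given by Theorem \ref{dvor}.

{\bf The case $a\le a_0$ or $h\ge a^\varepsilon$.} Here $\Lambda\lesssim1$. Let $U:\R^a\to\R^m$ be given by Theorem \ref{dvor}, and let $Sx=d^{-1/q}(Ux_B)_{B\in\B}$. Then $M=mdh\lesssim da^rh$, and \eqref{s_est} follows from Lemma \ref{b_norm}.

{\bf The case $d<h^{r-1}$, $a>a_0$, $h<a^\varepsilon$.} Now $\Lambda$ may be large. To compensate for this, we use more partitions and fewer rows for each set. Put
$$
Q=\lceil a^\varepsilon\rceil,\qquad d_1=dQ,\qquad m=\lceil a^r/Q\rceil .
$$
We have $d_1h\le h^rQ\le2a^{\varepsilon(r+1)}$, $\varepsilon<r-1$ and $\Lambda\le1+\log a$. So $a_0$ can be chosen such that
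\begin{align}
\label{param}
d_1h\le\min\{a^{1/2},a^{r-1}\},\quad m\ge16a,\quad\Lambda^r\le Q,\quad a^{1/2}e^{-a/2}\le\tfrac14 .
\end{align}
Note also that $da^r\le md_1\le2da^r$.

Let $\B$ be the family from \S 3.1 with $d_1$ in place of $d$. Let $G_B$, $B\in\B$, be independent $m\times a$ standard Gaussian matrices, and let $Gx=(G_Bx_B)_{B\in\B}$. This operator has $M=md_1h\le2da^rh$ rows.

By assertion 2 of Theorem \ref{gauss} with $t=\sqrt a$ and by \eqref{param}, with probability at least $3/4$ we have $\|G_Bu\|_2\ge\frac12\sqrt m\|u\|_2$ for all $B$ and $u$. Then $\|G_Bu\|_q\ge\frac12m^{1/q}\|u\|_2$, and Lemma \ref{b_norm} gives
\begin{align}
\label{g_low}
\|Gx\|_q\ge\tfrac12m^{1/q}\|x\|_{\B}\ge\tfrac12(md_1)^{1/q}h^{1/q-1/2}\|x\|_2,\quad x\in\R^n .
\end{align}
Let $W=\{x:\ \|x\|_{(h)}+d^{-1/q}\|x\|_{[a]}\le1\}$. We prove that
\begin{align}
\label{g_up}
\E\sup_{x\in W}\|Gx\|_q\lesssim(md_1)^{1/q}.
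\end{align}
By \eqref{g_low}, \eqref{g_up} and Markov's inequality, some realization of $S=2(md_1)^{-1/q}G$ will then satisfy \eqref{s_est}.

We apply the comparison of Chevet and Gordon (see \cite{gordon}) in each block. Let $g_B\in\R^m$, $g'_B\in\R^a$ be independent standard Gaussian vectors. For $x\in W$ and $y=(y_B)_{B\in\B}$ with $y_B\in\R^m$, $\|y\|_{q'}\le1$, put
$$
\xi_{x,y}=\sum_{B\in\B}\langle G_Bx_B,y_B\rangle,\qquad
\eta_{x,y}=\sum_{B\in\B}\bigl(\|x_B\|_2\langle g_B,y_B\rangle+\|y_B\|_2\langle g'_B,x_B\rangle\bigr).
$$
The difference $\E(\eta_{x,y}-\eta_{\tilde x,\tilde y})^2-\E(\xi_{x,y}-\xi_{\tilde x,\tilde y})^2$ is the sum over $B\in\B$ of the nonnegative numbers
\begin{multline*}
\bigl(\|x_B\|_2\|y_B\|_2-\|\tilde x_B\|_2\|\tilde y_B\|_2\bigr)^2\\
+2\bigl(\|x_B\|_2\|\tilde x_B\|_2-\langle x_B,\tilde x_B\rangle\bigr)\bigl(\|y_B\|_2\|\tilde y_B\|_2-\langle y_B,\tilde y_B\rangle\bigr).
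\end{multline*}
Define the operator $H$ by $(Hx)_B=\langle g'_B,x_B\rangle$. Using assertion 1 of Theorem \ref{gauss}, H\"older's inequality and $\|y_B\|_2\le\|y_B\|_{q'}$, we obtain
\begin{align}
\label{two_terms}
\E\sup_{x\in W}\|Gx\|_q\le\E\max_{B\in\B}\|g_B\|_q\cdot\sup_{x\in W}\|x\|_{\B}+\E\sup_{x\in W}\|Hx\|_q .
\end{align}
By assertion 3 of Theorem \ref{gauss}, Lemma \ref{b_norm} and \eqref{param}, the first term is
$$
\lesssim m^{1/q}\bigl(d_1^{1/q}+\Lambda^{1/2}d^{1/q}\bigr)\le2(md_1)^{1/q}.
$$

We turn to the second term. Let $\rho$ be the Euclidean operator norm of $H$. The matrix $HH^T-a\cdot{\rm Id}$ has $(d_1h)^2\le a$ entries, each with mean zero and variance at most $2a$. Estimating its norm by the Hilbert--Schmidt norm, we get $\E\rho^2\le3a$. Each row of $H$ has length at most $\rho$, so $|(Hu)_B|\le\rho\|u_B\|_2$ for $u\in\R^n$.

Let $x\in W$, and let $x=x'+x''$ be as in \eqref{head_tail}. Then
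$$
\|Hx'\|_q\le\|Hx'\|_2\le\rho\|x\|_{[a]}.
$$
Put $z=(x'')^2$ and $\B_0=\{B\in\B:\ (Pz)_B\le16\|z\|_1/h\}$. We have
$$
\sum_{B\in\B_0}|(Hx'')_B|^q\le\|Hx''\|_2^2\Bigl(\frac{16\rho^2\|z\|_1}{h}\Bigr)^{r-1}\lesssim\rho^qh^{1-r}\|x\|_2^q\le\rho^q\|x\|_{(h)}^q .
$$
For $B\notin\B_0$ we have $(Pz)_B\le2(Rz)_B$. So Lemma \ref{positive}, the inequality $d_1\le a^{r-1}$ and \eqref{head_tail} give
$$
\sum_{B\notin\B_0}|(Hx'')_B|^q\le2^r\rho^q\|Rz\|_r^r\lesssim\rho^q(d_1+a^{r-1})\|x''\|_q^q\le2\rho^q\|x\|_{[a]}^q .
$$
Thus $\sup_{x\in W}\|Hx\|_q\lesssim\rho\,d^{1/q}$, and the second term in \eqref{two_terms} is $\lesssim a^{1/2}d^{1/q}\le(md_1)^{1/q}$. This proves \eqref{g_up} and Proposition \ref{operator}.

\subsection{The embedding}

Let $X$ be as in Theorem \ref{main}, and let $K=K(q)\ge2$ be a large integer, to be chosen below. By the right inequality in \eqref{sandwich}, it suffices to construct $T:\R^n\to\R^N$ with
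\begin{align}
\label{goal}
\|x\|_{(k_*)}\lesssim\|Tx\|_q\lesssim\|x\|_X .
\end{align}

If $Kk_*>n$, then $\|x\|_{(k_*)}\le K^{1/2}\|x\|_q$. By \eqref{conseq}, the coordinate embedding satisfies \eqref{goal}.

Let $Kk_*\le n$. We put
$$
h=Kk_*,\qquad a=\lceil n/h\rceil,\qquad d=\lceil\gamma(a_*)^q\rceil\le2\gamma(a_*)^q .
$$
Then $n\le ah\le2n$. Since $k_*\ge n/a_*$, we also have $a\le2a_*/K\le a_*$ and $a_*\ge K$. Let $S:\R^{ah}\to\R^M$ be the operator from Proposition \ref{operator}; we apply it to vectors from $\R^n$ padded with zeros. By \eqref{a_def},
$$
M\lesssim da^{r-1}n\lesssim K^{1-r}na_*^{r-1}\gamma(a_*)^q\le K^{1-r}N,\qquad n\le a_*^{1-r}N\le K^{1-r}N,
$$
where the constants do not depend on $K$. We choose $K$ so that $n+M\le N$, and put $Tx=(x,Sx,0)\in\R^N$.

By \eqref{s_est}, $\|Tx\|_q\ge\|x\|_{(h)}\gtrsim\|x\|_{(k_*)}$. By \eqref{k_def}, $h^{1/q-1/2}\gamma(n)\le1$. Hence \eqref{conseq} gives $\|x\|_{(h)}\le\|x\|_X$ and
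$$
d^{-1/q}\|x\|_{[a]}\le\gamma(a_*)^{-1}\|x\|_{[a_*]}\le\|x\|_X .
$$
Now \eqref{s_est} yields $\|Tx\|_q\lesssim\|x\|_X$. So \eqref{goal} holds, and Theorem \ref{main} is proved.

\section{The estimate in the general case}

In this section $X$ is an arbitrary symmetric space, and we prove Theorem \ref{general}. A vector with coordinates in $\{0,\pm1\}$ is called a sign vector, and its size is the cardinality of its support. We put $\Delta=\{1,2,4,\dots,2^{L-1}\}$.

{\bf Step 1.} Let $T$ satisfy \eqref{dist}, with rows $t_i=(t_{ij})_{j=1}^n$. We find a set $J$ of columns, $\#J\ge n/2$, such that the vectors $u_i=(t_i)_J$ satisfy
\begin{align}
\label{light}
(u_i)^*_a\lesssim L^{1/q}\alpha(a)a^{1/q-1},\quad a\in\Delta,\ 1\le i\le N .
\end{align}
Fix $a\in\Delta$. Let $k\ge a$ be such that $\alpha(a)=\lambda(k)k^{-1/q}$, and put
$$
l=\Bigl\lfloor\frac k{2aL}\Bigr\rfloor+1,\qquad\eta=\frac{2\lambda(k)}{a\,l^{1/q}}\le2(2L)^{1/q}\alpha(a)a^{1/q-1}.
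$$
We call a set of $a$ columns heavy if there is a row $t_i$ with $|t_{ij}|>\eta$ for all $j$ in this set.

Suppose that there are $l$ disjoint heavy sets, and assign to each of them one such row. Let $x^{(i)}$ be the sign vector that agrees in sign with $t_i$ on the sets assigned to $t_i$ and vanishes elsewhere. Let $x=\sum_i\epsilon_ix^{(i)}$, where $\epsilon_i$ are independent random signs. This is a sign vector of size $la\le2k$, so
$$
(2\lambda(k))^q\ge\E\|Tx\|_q^q\ge\sum_i|\langle t_i,x^{(i)}\rangle|^q>l(a\eta)^q=(2\lambda(k))^q,
$$
which is impossible. Therefore a maximal family of disjoint heavy sets covers at most $(l-1)a\le n/(2L)$ columns. We delete these columns for every $a\in\Delta$. The remaining set $J$ contains no heavy sets, and \eqref{light} follows.

{\bf Step 2.} We prove the lower estimate. By \eqref{rows},
\begin{align}
\label{rows2}
\sum_i\|u_i\|_q^q\le n\alpha(1)^q,\qquad\sum_i\|u_i\|_2^q\le n^r\beta^q .
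\end{align}
From $(u_i)_a^*\le a^{-1/q}\|u_i\|_q$, \eqref{rows2}, \eqref{light} and \eqref{wa_def} we get
$$
a^{1/2}\Bigl(\sum_i((u_i)^*_a)^q\Bigr)^{1/q}\lesssim L^{1/q}n^{1/2}w_a,\quad a\in\Delta .
$$
Since $\|u_i\|_2^2\le\sum_{a\in\Delta}a((u_i)_a^*)^2$, the triangle inequality in $\ell_r^N$ gives
$$
\Bigl(\sum_i\|u_i\|_2^q\Bigr)^{1/q}\lesssim L^{1/2+1/q}n^{1/2}\max_aw_a .
$$
Together with \eqref{rows2}, this shows that the left-hand side is $\lesssim Ln^{1/2}w$. Now \eqref{test} yields $\lambda(k)\lesssim D\,(\alpha(1)k^{1/q}+Lwk^{1/2})$ for all $k$. Hence $D\gtrsim L^{-1}\Phi(X,N)$.

{\bf Step 3.} We construct a matrix for the upper estimate. If $N\ge n^r$, then $w_n\ge\beta$, so $\Phi(X,N)$ does not depend on $N$. We may therefore assume that $100nL\le N\le\lceil n^r\rceil+100nL$. In particular, $\log N\lesssim L$.

Choose $a$ with $w\le w_a$, and put $h=\lceil n/a\rceil$, $M=N-n$, $b=M/h$. Then $n\le ah\le2n$, $M\ge N/2$ and $b/a\ge25L$. We split $ah$ columns into $a$ groups of size $h$. Let $A$ be the random $M\times ah$ matrix that has, independently for each row and each group, one entry $\pm1$ in this group, with uniformly distributed position and sign; the other entries are zero.

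Each row has squared length $a$, and $\E A^TA=b\cdot{\rm Id}$. By assertions 3 and 1 of Theorem \ref{tails}, with probability at least $1-2ne^{-25L/8}-2n(e/4)^{25L}\ge3/4$ we have
\begin{align}
\label{a_low}
\|Ax\|_2\ge(b/2)^{1/2}\|x\|_2,\quad x\in\R^{ah},
\end{align}
and each column has at most $2b$ nonzero entries.

Let $x$ and $y$ be sign vectors of sizes $k$ and $l$. Then $\langle Ax,y\rangle$ is a sum of independent centered variables bounded by $1$, and its variance is $kl/h$. There are at most $(4n)^k(2M)^l$ such pairs. By assertion 2 of Theorem \ref{tails} with $t=C(q)L(k+l)$ and the union bound, with probability at least $1/2$ we have
\begin{align}
\label{bern}
|\langle Ax,y\rangle|\lesssim L\bigl(l+l\sqrt{k/h}+k(1+\sqrt{l/h})\bigr)
\end{align}
for all $k$, $l$, $x$, $y$. We fix a matrix $A$ with all these properties. For it we also have $|\langle Ax,y\rangle|\le\min\{2kb,\,la\}$.

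Note that
\begin{gather*}
\min\{l,2kb\}\le l^{1/q'}(2kb)^{1/q},\qquad l\sqrt{k/h}\le l^{1/q'}M^{1/q}\sqrt{k/h},\\
\min\{k(1+\sqrt{l/h}),\,la\}\le2l^{1/q'}\min\{k,\,k^{1/q}a^{1/q'}\}.
\end{gather*}
In the last inequality, for $l\le h$ we use $\min\{k,la\}\le k^{1/q}(la)^{1/q'}$; for $l>h$ we use $\sqrt{l/h}\le(l/h)^{1/q'}$ and $k\le ah$. Taking for $y$ the signs of the $l$ largest coordinates of $Ax$, we get
$$
(Ax)^*_l\lesssim L\,l^{-1/q}F(k),\quad\text{where}\quad F(k)=(kb)^{1/q}+M^{1/q}\sqrt{k/h}+\min\{k,\,k^{1/q}a^{1/q'}\}.
$$
Since $\sum_{l\le M}1/l\lesssim L$, every sign vector $x$ of size $k$ satisfies
\begin{align}
\label{a_up}
\|Ax\|_q\lesssim L^2F(k).
\end{align}

{\bf Step 4.} We put $\tau=wh^{1/2}M^{-1/q}$ and $Tx=(\alpha(1)x,\ \tau Ax)\in\R^N$ for $x\in\R^n$; as before, $x$ is padded with zeros when $A$ is applied.

Let us check that $\tau F(k)\lesssim\lambda(k)$ for $1\le k\le n$. From $w\le w_a$, $w\le\beta$, $h\le2n/a$ and $M\ge N/2$ we get
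\begin{gather*}
\tau(kb)^{1/q}=wh^{1/2-1/q}k^{1/q}\lesssim\alpha(1)k^{1/q}\le\lambda(k),\\
\tau M^{1/q}\sqrt{k/h}=wk^{1/2}\le\lambda(k),\qquad\tau\lesssim\alpha(a)a^{-1/q'} .
\end{gather*}
If $k\ge a$, then $\tau k^{1/q}a^{1/q'}\lesssim\alpha(a)k^{1/q}\le\lambda(k)$. If $k<a$, then $\tau k\lesssim k\lambda(a)/a\le\lambda(k)$. So, by \eqref{a_up}, $\|Tx\|_q\lesssim L^2\lambda(k)$ for every sign vector $x$ of size at most $k$.

Let $x\in\R^n$ be arbitrary. For $k\in\Delta$, the coordinates that occupy the places $k,\dots,2k-1$ in order of decreasing modulus form $x_k^*$ times a convex combination of sign vectors of size at most $k$. Since $x_k^*\lambda(k)\le\|x\|_X$, we obtain
$$
\|Tx\|_q\lesssim L^2\sum_{k\in\Delta}x_k^*\lambda(k)\le L^3\|x\|_X .
$$
On the other hand, \eqref{a_low} gives $\|\tau Ax\|_q\ge\tau M^{1/q-1/2}\|Ax\|_2\ge2^{-1/2}w\|x\|_2$. Hence, for each $k$,
$$
\|Tx\|_q\gtrsim x_k^*\max\{\alpha(1)k^{1/q},\,wk^{1/2}\}\ge x_k^*\lambda(k)/\Phi(X,N),
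$$
and so $\|x\|_X\le\sum_{k\in\Delta}x_k^*\lambda(k)\lesssim L\,\Phi(X,N)\|Tx\|_q$. Thus $D(X,\ell_q^N)\lesssim L^4\Phi(X,N)$, and Theorem \ref{general} is proved.

\end{document}
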